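# The Fundamental Limits of Multi-Environment Regression: Exact Bayes and Minimax Risks with Applications to Transfer Learning

Claude

*Autonomous unpublished manuscript*

**Abstract.** Approximate message passing gives the exact risk of particular transfer learning estimators. This paper determines the smallest risk that any estimator can attain. For finitely many environments with Gaussian features of arbitrary covariances, we prove a replica formula for the mutual information. It holds uniformly over all bounded priors, for linear and generalized linear responses, with no independence or concentration assumed of the prior. For linear responses it yields the Bayes risk under every such prior and the minimax risk over every bounded parameter set, up to an arbitrarily small shift of the noise level. For isotropic features it identifies the best risk of a permutation-equivariant estimator at each parameter, and one estimator attains this risk everywhere. For a sparse target with sparse contrasts, we obtain the minimax risk in closed form.

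## 1 Introduction

Transfer learning uses data from related populations to improve estimation in a target population. For high-dimensional regression, its theory has two parts. Minimax analyses [2, 3] cover all estimators, but only up to constant factors. Exact analyses keep the constants, but treat one estimator at a time. Wang, Song, Jiang and Sur [1] introduced multi-environment GLAMP and used it to compute the limiting risks of the Stacked Lasso, Model Averaging and Second-Step estimators. They leave the comparison of transfer methods to future work. Such a comparison needs a benchmark that neither part supplies: the exact risk of the best possible method.

For one environment with i.i.d. features and i.i.d. coefficients, the benchmark is given by the replica formula [4–7]. Two obstacles prevent its use here. After the features are whitened, covariate shift makes the coefficients dependent. Moreover, the least favorable prior of a general minimax problem has no known structure. Our main result removes both obstacles, because it holds for every prior.

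The formula attaches to each parameter value a potential, which is a function of one effective noise level per environment. The mutual information is the prior average of the minimum of this potential. In the linear model, the location of the minimum gives the optimal risk.

To preview the consequences, suppose the target coefficient vector is $k$-sparse and each source differs from it in at most $h\le k$ coordinates. Let the target have $n_1$ samples, let each source have at least as many, and let $n$ be the total. With standard Gaussian features, $k\ll p$ and $n$ of order $k\log(p/k)$, the minimax squared error is asymptotically
$$\sigma^2\Big[\exp\Big\{2\log(p/k)\Big(\frac{k-h}{n}+\frac{h}{n_1}\Big)\Big\}-1\Big].$$

Section 2 reviews earlier work. Section 3 defines the potential and states the main result. Section 4 derives the optimal risks, and Section 5 lists limitations and open questions. All proofs are in the appendices.

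### Notations

We write $\|\cdot\|$ for the Euclidean or spectral norm, $\mathrm{KL}$ for relative entropy and $I$ for mutual information, in nats. The number of environments $E$ and a constant $K\ge1$ are fixed, and $C,c>0$ depend only on them. The vector $\mathbf n=(n_e)$ lists the sample sizes, $\mathbf ns=(n_es_e)$, and $\mathbf 1_e$ is a coordinate vector of $\mathbb R^E$. Unless stated otherwise, $o(\cdot)$ refers to $n=\sum_en_e\to\infty$, **uniformly** in the dimension, sample sizes, covariances, channels, prior and parameter set.

## 2 Further Related Work

### 2.1 Exact Information Formulas

The replica formula for linear estimation was predicted in [4]. It was proved for i.i.d. priors in [5, 6] and extended to generalized linear models in [7], which is the closest earlier result. Later proofs cover specific structured priors, including multilayer priors [8] and rotationally invariant matrices [9]. Sparse limits are studied in [10, 11]. We know of no earlier formula for arbitrary priors.

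Several ideas in our proof come from earlier work. Adding one sample at a time, and proving a central limit theorem for its posterior projection, follows [5]. Perturbation by a weak Gaussian observation is used as in [7]. Our lower bound is a discrete form of the contact-point argument in Mourrat's Hamilton–Jacobi method [12]. Lemma B.1 is in the spirit of the pinning lemma [13].

The step that permits arbitrary priors is a decomposition into boundedly many pieces, on each of which all the relevant log-likelihood ratios concentrate. It is inspired by the treatment of mixed sources in information spectrum theory [14].

### 2.2 Transfer Learning

Convergence rates for sparse transfer learning are given in [2, 3]. Exact analyses of particular procedures include [1] and, more recently, [15, 16]. The survey [17] asks whether the minimax framework can be refined enough to compare competing methods.

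For a single environment, exact minimax constants are known for Euclidean balls [18], and for sparse vectors when $k\log(p/k)=o(n)$ [19]. The worst-case risk of the Lasso is computed in [20]. Verzelen [21] showed that the sparse minimax risk grows exponentially in $k\log(p/k)/n$, with unspecified constants. Theorem 3 below is a regression analogue of Robbins' compound decision theorem [22].

## 3 The Multi-Environment Potential

### 3.1 Setup

**Assumption 1 (Multi-environment model).** The data $\mathcal D$ consist of independent samples $(x,y)$, of which $n_e\ge1$ come from environment $e\in[E]$.

(a) In environment $e$, $x\sim\mathcal N(0,\Sigma_e)$ in $\mathbb R^p$, with $\Sigma_e$ known. Given $x$, the response has density $W_e(\cdot\mid x^\top\beta_e)$ with respect to a σ-finite measure $\nu_e$.

(b) With $\theta_e=\Sigma_e^{1/2}\beta_e$, the parameter $\theta=(\theta_1,\dots,\theta_E)$ lies in $\mathbb B=\{\max_e\|\theta_e\|^2\le K\}$.

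(c) We have $0<W_e\le K$, the map $u\mapsto W_e(y\mid u)$ is $K$-Lipschitz, and
$$\mathrm{KL}\big(W_e(\cdot|u)\,\|\,W_e(\cdot|u')\big)\le K(u-u')^2,\qquad \int W_e(y|u)\log^2W_e(y|u')\,\mathrm d\nu_e\le K(1+u^4+u'^4).$$

Part (c) covers the linear model with Gaussian noise, and logistic and probit regression. The covariances may be singular and need not commute. No relation between $p$ and $n$ is imposed. The scaling of [1] is obtained by replacing $\Sigma_e$ with $\Sigma_e/n_e$.

After whitening, the features are standard Gaussian and the parameter is $\theta$. A *prior* is any Borel probability measure on $\mathbb B$, so it encodes both covariate shift and model shift.

### 3.2 The Potential

**Definition 1 (Sequence model).** For $\gamma\in\mathbb R_+^E$, let $V_\gamma=(\sqrt{\gamma_e}\,\theta_e+Z_e)_{e\in[E]}$, with independent $Z_e\sim\mathcal N(0,I_p)$. For a prior $P$ and $\theta\in\mathbb B$, put
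$$\iota_P(\gamma;\theta)=\mathrm{KL}\big(\mathrm{Law}(V_\gamma\mid\theta)\,\big\|\,\mathrm{Law}_P(V_\gamma)\big).$$

**Definition 2 (Potential).** For $0\le m\le\rho\le K$, let $\Psi_e(m,\rho)=I(G';Y\mid G)$, where $G,G'$ are independent standard normals and $Y\sim W_e(\cdot\mid\sqrt{\rho-m}\,G+\sqrt m\,G')$. Set
$$D_e(s,\rho)=\max_{0\le m\le\rho}\Big\{\Psi_e(m,\rho)-\frac{sm}{2}\Big\},\qquad \Phi_P(s;\theta)=\iota_P(\mathbf ns;\theta)+\sum_en_eD_e(s_e,\|\theta_e\|^2).$$

### 3.3 Main Result

**Theorem 1 (Mutual information under an arbitrary prior).** Under Assumption 1, uniformly over all priors $P$,
$$I(\theta;\mathcal D)=\mathbb E_{\theta\sim P}\Big[\min_{s\in[0,2K]^E}\Phi_P(s;\theta)\Big]+o(n).$$
For linear responses with Gaussian noise variances $\sigma_e^2\in[1/K,K]$, the same formula holds with the minimum over $(0,\infty)^E$ and with
$$\Phi_P(s;\theta)=\iota_P(\mathbf ns;\theta)+\sum_en_e\,d(s_e\sigma_e^2),\qquad d(u)=\tfrac12(u-1-\log u).\tag{1}$$

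Theorem 1 is proved in Appendix A.

The minimum is taken inside the expectation, because different parts of the prior may select different noise levels. For independent coefficients the usual form returns, now with arbitrary covariances.

**Corollary 1 (Independent coefficients).** Suppose also that $p\ge n/K$, $\|\Sigma_e\|\le1$, $\beta_{ej}^2\le K/p$, and that the vectors $(\beta_{1j},\dots,\beta_{Ej})$, $j\in[p]$, are independent. Then
$$I(\theta;\mathcal D)=\min_{s\in[0,2K]^E}\Big\{I(\theta;V_{\mathbf ns})+\sum_en_eD_e(s_e,\mathbb E\|\theta_e\|^2)\Big\}+o(n).$$

## 4 Applications to Transfer Learning

**Assumption 2 (Transfer learning model).** In Assumption 1(a)–(b), $y=x^\top\beta_e+\mathcal N(0,\sigma_e^2)$ with known $\sigma_e^2\in[1/K,K]$. Environment 1 is the target, and $n_1\ge n/K$.

The risk of an estimator is its excess target prediction error $\mathbb E\|\Sigma_1^{1/2}(\hat\beta-\beta_1)\|^2$. We write $\mathrm{BR}_P(v)$ for the Bayes risk and $\mathrm{MR}_\Theta(v)$ for the minimax risk over $\Theta$ when the target noise variance is $v$.

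### 4.1 The Bayes and Minimax Risks

Let $r_P(\theta)=1/s_1-\sigma_1^2$, where $s$ minimizes (1). If there are several minimizers, take the largest value. For $\Theta\subset\mathbb B$, let
$$\mathcal R(\Theta)=\sup_P\ \mathbb E_P\,r_P(\theta),$$
where $P$ ranges over finitely supported priors on $\Theta$. These quantities involve only the sequence model.

**Theorem 2 (Optimal risks).** Under Assumption 2, fix $0<\delta\le1/(8K)$. For $n\ge n_0(\delta,K,E)$, every prior $P$ and every nonempty $\Theta\subset\mathbb B$ satisfy

(a) $\mathrm{BR}_P(\sigma_1^2-\delta)-2\delta\ \le\ \mathbb E_P\,r_P(\theta)\ \le\ \mathrm{BR}_P(\sigma_1^2+\delta)+2\delta$;

(b) $\mathrm{MR}_\Theta(\sigma_1^2-\delta)-2\delta\ \le\ \mathcal R(\Theta)\ \le\ \mathrm{MR}_\Theta(\sigma_1^2+\delta)+2\delta$.

(c) If $\Theta$ is star-shaped, meaning $t\Theta\subset\Theta$ for $t\in[0,1]$, then $\mathrm{MR}_\Theta(\sigma_1^2)=\mathcal R(\Theta)+o(1)$.

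Theorem 2 is proved in Appendix B.

The shift by $\delta$ accounts for jumps of the risk, such as the all-or-nothing transition [10]. Both risks are monotone and bounded by $K$. Hence the two sides of (a) or (b) are within $4\delta+\sqrt\delta$ of each other outside a set of noise variances of measure $2K\sqrt\delta$.

Let $\tau_e^2=1/s_e$, and let $\hat\theta$ be the posterior mean in the sequence model. By Lemma A.1, the stationary points of (1) solve
$$\tau_e^2=\sigma_e^2+\mathbb E\big[\|\hat\theta_e-\theta_e\|^2\mid\theta\big].$$
This is the state evolution fixed-point equation of [1], with the posterior mean in place of the Lasso denoiser. The potential selects the solution that governs the optimal risk.

### 4.2 The Best Equivariant Estimator

Suppose each $\Sigma_e$ is a positive multiple of the identity. Let $\pi_\theta$ be the empirical distribution of the $p$ vectors $(\theta_{1j},\dots,\theta_{Ej})$. For $\xi\sim\pi$ in $\mathbb R^E$, let $I_\pi(\gamma)$ be the mutual information between $\xi$ and $(\sqrt{\gamma_e}\xi_e)_e+\mathcal N(0,I_E)$. Define
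$$\phi(s;\theta)=p\,I_{\pi_\theta}(\mathbf ns)+\sum_en_e\,d(s_e\sigma_e^2).\tag{2}$$
Let $r(\theta;\sigma_1^2)$ be the largest value of $1/s_1-\sigma_1^2$ over minimizers of (2). It is computed from $E$-dimensional integrals.

An estimator is *equivariant* if permuting the features in all environments at once permutes its output in the same way.

**Theorem 3 (Optimality at every parameter).** In this setting, under Assumption 2, let $p\le n^K$, $0<\delta\le1/(8K)$ and $n\ge n_0(\delta,K,E)$.

(a) Every equivariant estimator has risk at least $r(\theta;\sigma_1^2-\delta)-2\delta$ at every $\theta\in\mathbb B$.

(b) One estimator has risk at most $r(\theta;\sigma_1^2+\delta)+2\delta$ at every $\theta\in\mathbb B$.

(c) If $\Theta\subset\mathbb B$ is star-shaped and permutation-invariant, then
$$\mathrm{MR}_\Theta(\sigma_1^2)=\sup_{\theta\in\Theta}r(\theta;\sigma_1^2)+o(1).$$

Theorem 3 is proved in Appendix C.

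The three estimators of [1] are equivariant when their penalties treat all coordinates alike. Up to the shift $\delta$, the estimator in (b) therefore matches each of them with its best deterministic tuning, at every parameter. It also matches every equivariant estimator that ignores the sources, so it suffers no negative transfer. Part (c) covers, within $\mathbb B$, any combination of $\ell_q$ constraints on the target and the contrasts, including the proportional regime $p\asymp n$.

### 4.3 Sparse Transfer Learning

The following class has no bound on the size of the coefficients:
$$\Theta_0=\big\{\|\beta_1\|_0\le k,\ \ \|\beta_e-\beta_1\|_0\le h\ \text{ for }e\ge2\big\}.$$

**Theorem 4 (Exact sparse minimax risk).** Consider the linear model with $\Sigma_e=I_p$ and $\sigma_e=\sigma$ for all $e$. Take a sequence with $n\to\infty$ and $p/k\to\infty$ along which
$$0\le h\le k,\qquad n/K\le n_1\le\min_en_e,\qquad k\log(p/k)\le Kn,\qquad p\le n^K.$$
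Then
$$\inf_{\hat\beta}\sup_{\Theta_0}\frac{\mathbb E\|\hat\beta-\beta_1\|^2}{\sigma^2}=\exp\Big\{2\log(p/k)\Big(\frac{k-h}{n}+\frac h{n_1}\Big)\Big\}-1+o(1).$$

Theorem 4 is proved in Appendix D.

In the worst case, $k-h$ coordinates are learned from all the samples and $h$ from the target alone. Their costs add in $\log(1+\text{risk}/\sigma^2)$, rather than in the risk. The first-order term of the exponential has the form of the rates in [2, 3]. For $E=1$, the minimax risk is $\sigma^2(e^{2k\log(p/k)/n}-1+o(1))$, which gives the constant in the exponential growth found in [21].

## 5 Discussion and Future Directions

We have reduced the optimal risk of transfer learning to an $E$-dimensional minimization built from a Gaussian sequence model. Three directions remain.

(i) **Computation:** The optimal estimators are not claimed to be efficient. It is natural to ask for which priors GLAMP reaches the global minimum of the potential.

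(ii) **Weaker assumptions:** We use Gaussian features, known covariances and a fixed number of environments. Our errors are additive, so the results give no sharp constants when the risk tends to zero.

(iii) **Nonlinear responses:** Theorem 1 covers generalized linear models, but Theorems 2–4 are proved only for linear responses.

## Appendix A. Proof of Theorem 1

### A.1 Preliminaries

We whiten the features throughout the appendices. For $\mathbf k\le\mathbf n$ and $\gamma\in[0,(2K+4)n]^E$, let $\mathcal D(\mathbf k,\gamma)$ consist of $V_\gamma$ and the first $k_e$ samples of each environment. Let $L_P(\mathbf k,\gamma)$ be the log-ratio of its density given $\theta$ to its marginal density under $P$. Put
$$f_P(\mathbf k,\gamma;\theta)=\mathbb E[L_P\mid\theta],\qquad F_P(\mathbf k,\gamma)=\mathbb E_Pf_P=I(\theta;\mathcal D(\mathbf k,\gamma)).$$
In particular $f_P(0,\gamma;\theta)=\iota_P(\gamma;\theta)$.

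Let $\hat\theta_e$ be the posterior mean and $m_e(\mathbf k,\gamma)=\mathbb E\|\theta_e-\hat\theta_e\|^2\in[0,K]$. Raising $\gamma_e$ by $u$ is equivalent to adding an independent observation $\sqrt u\,\theta_e+Z'$. Hence $m_e$ is nonincreasing in $\gamma_e$.We use a form of the mismatched estimation identity [23]. Let $\mu$ be a probability measure, and let $w_t(b)$ be a bounded vector-valued function with bounded $t$-derivative $\dot w_t$. Let $\langle\cdot\rangle$ denote the average under $\mu$ tilted by $\exp(Z^\top w_t-\|w_t\|^2/2)$. Then
$$-\frac{\mathrm d}{\mathrm dt}\,\mathbb E\log\int e^{Z^\top w_t(b)-\|w_t(b)\|^2/2}\,\mu(\mathrm db)=\mathbb E\big[\langle w_t\rangle^\top\langle\dot w_t\rangle\big].\tag{A-1}$$
Indeed, Gaussian integration by parts gives $\mathbb E\langle Z^\top\dot w_t\rangle=\mathbb E[\langle w_t^\top\dot w_t\rangle-\langle w_t\rangle^\top\langle\dot w_t\rangle]$.

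**Lemma A.1 (Regularity).** For every prior and every $\theta\in\mathbb B$:

(a) $\partial_{\gamma_e}f_P=\frac12\mathbb E[\|\hat\theta_e-\theta_e\|^2\mid\theta]\in[0,2K]$, and so $\partial_{\gamma_e}F_P=m_e/2$.

(b) Adding one sample changes $f_P$ by at most $C$, and $\mathrm{Var}(L_P\mid\theta)\le Cn$.

(c) If $P'=P(\cdot\mid B)$ and $\lambda=\log(1/P(B))$, then $0\le\mathbb E_{P'}(f_P-f_{P'})\le\lambda$ and $\mathbb E_{P'}|f_P-f_{P'}|\le2\lambda$.

**Lemma A.2 (Scalar channel).** (a) The function $\Psi_e$ has a modulus of continuity depending only on $K$, and
$$\Psi_e(m,\rho)=\min_{s\in[0,2K]}\{sm/2+D_e(s,\rho)\}.\tag{A-2}$$

(b) For each $\epsilon>0$ there is $\delta>0$ with the following property. Let $b^1,b^2$ be independent draws of $\theta_e$ from the posterior given $\mathcal D(\mathbf k,\gamma)$. If $0\le m\le\rho\le K$ and
$$\mathbb E\big|\|b^1\|^2-\rho\big|+\mathbb E\big|(b^1)^\top b^2-(\rho-m)\big|\le\delta,$$
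then $|F_P(\mathbf k+\mathbf 1_e,\gamma)-F_P(\mathbf k,\gamma)-\Psi_e(m,\rho)|\le\epsilon$.

**Definition A.1 (Pure prior).** A prior is *$\eta$-pure* if both of the following hold:

- There are $\rho_e\le K$ with $\rho_e-\eta\le\|\theta_e\|^2\le\rho_e$ almost surely.
- $\mathbb E|L_P(\mathbf k,\gamma)-F_P(\mathbf k,\gamma)|\le\eta n$ for all $(\mathbf k,\gamma)$.

**Lemma A.3 (Decomposition).** For $\eta>0$ there are $M$ and $n_0$, depending only on $\eta,K,E$, such that for $n\ge n_0$ every prior $P$ admits a partition of $\mathbb B$ into at most $M$ cells $B_j$ as follows. Apart from cells of total mass at most $\eta$, the prior $P_j=P(\cdot\mid B_j)$ is $\eta$-pure, and
$$|F_{P_j}(\mathbf k,\gamma)-f_P(\mathbf k,\gamma;\theta)|\le\eta n\qquad\text{for all }\theta\in B_j\text{ and all }(\mathbf k,\gamma).$$

**Lemma A.4 (One more sample).** For each $\epsilon>0$ there is $\delta_0\in(0,1)$ with the following property. Let $0<t\le1$ and $tn\ge1/\delta_0$, and let $P$ be $\delta_0t$-pure. If
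$$\Delta:=m_e(\mathbf k,\gamma)-m_e(\mathbf k,\gamma+tn\mathbf 1_e)\le\delta_0,$$
then $|F_P(\mathbf k+\mathbf 1_e,\gamma)-F_P(\mathbf k,\gamma)-\Psi_e(m_e(\mathbf k,\gamma),\rho_e)|\le\epsilon$.

**Lemma A.5 (The formula for pure priors).** For each $\epsilon\in(0,1)$ there are $\eta,n_0$ such that, for $n\ge n_0$, every $\eta$-pure prior and every $g\in[0,n]^E$ satisfy
$$\Big|F_P(\mathbf n,g)-\min_s\Big\{F_P(0,g+\mathbf ns)+\sum_en_eD_e(s_e,\rho_e)\Big\}\Big|\le C\epsilon n.$$

### A.2 Proof of Theorem 1 and Corollary 1

We prove the following for every $g\in[0,n]^E$. The theorem is the case $g=0$.
$$F_P(\mathbf n,g)=\mathbb E_P\min_s\Big\{\iota_P(g+\mathbf ns;\theta)+\sum_en_eD_e(s_e,\|\theta_e\|^2)\Big\}+o(n).\tag{A-3}$$

Fix $\epsilon$, choose $\eta$ small enough for Lemma A.5, and take the partition of Lemma A.3. If $J$ is the cell containing $\theta$, then
$$0\le F_P-\sum_jP(B_j)F_{P_j}=I(J;\mathcal D(\mathbf n,g))\le\log M.$$
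On a good cell, Lemma A.5 evaluates $F_{P_j}(\mathbf n,g)$. By Lemma A.3 and uniform continuity of $D_e$ in $\rho$, the result is within $C\epsilon n$ of the minimum in (A-3) at every $\theta\in B_j$, provided $\eta$ is small. The other cells contribute at most $C\eta n$ to each side. Since $\epsilon$ is arbitrary, (A-3) follows.

The proof uses only that $D_e$ is bounded, uniformly continuous and convex in $s$, and satisfies (A-2) on a compact interval. For Gaussian noise with $\sigma_e^2\in[1/(2K),2K]$, we have $\Psi_e=\frac12\log(1+m/\sigma_e^2)$. Then $d(s\sigma_e^2)$ has these properties on $[1/(6K),2K]$. By Lemma A.1(a), the minimum over $(0,\infty)^E$ is attained where $0\le1/s_e-\sigma_e^2\le4K$. It therefore lies in
$$\mathcal S=[1/(6K),2K]^E.$$
This proves the linear version. ∎

For Corollary 1, write
$$\iota_P(\gamma;\theta)=\tfrac12\sum_e\gamma_e\|\theta_e\|^2-\mathbb E\log\int\exp\sum_e\Big\{(\gamma_e\theta_e+\sqrt{\gamma_e}Z_e)^\top b_e-\tfrac{\gamma_e}{2}\|b_e\|^2\Big\}P(\mathrm db).$$
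Both terms in this difference are convex in $\beta$, with gradient norm at most $Cn$. The independent blocks of $\beta$ have diameter at most $C/\sqrt p$. The Efron–Stein inequality gives $\mathrm{Var}\,\iota_P\le Cn^2/p\le Cn$, and likewise $\mathrm{Var}\|\theta_e\|^2\le C/p$. A finite net in $s$ now allows the minimum and the expectation to be exchanged, at cost $o(n)$. ∎

### A.3 Proof of Auxiliary Lemmas

**Proof of Lemma A.1.** For (a), condition on all the data except the $e$-th block of $V_\gamma$. Apply (A-1) with $\mu$ the resulting posterior and $w_t(b)=\sqrt t(b_e-\theta_e)$.

For (b), adding a sample $(x,y)$ changes $L_P$ by
$$\log W_e(y\mid x^\top\theta_e)-\log\langle W_e(y\mid x^\top b_e)\rangle,\tag{A-4}$$
where $\langle\cdot\rangle$ is the posterior average given the other data. The last logarithm lies between $\langle\log W_e\rangle$ and $\log K$. By Assumption 1(c), both terms have second moment at most $C$ given $\theta$. Also, the gradient of $L_P$ in $Z_e$ has squared norm at most $4K\gamma_e$. The Efron–Stein and Gaussian Poincaré inequalities give the variance bound.

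For (c), $P\ge P(B)P'$ implies $f_P-f_{P'}\le\lambda$ pointwise. The mean of this difference under $P'$ is the relative entropy between the two marginal laws of the data, so it is nonnegative. Both claims follow. ∎

**Proof of Lemma A.2.** Let $b^0=\theta_e$, and let $b^1,\dots,b^q$ be further posterior draws. Given $\mathcal D(\mathbf k,\gamma)$, all $q+1$ vectors are i.i.d. Put $u_j=x^\top b^j$ for a new feature vector $x$. The increment of $F_P$ is the mean of (A-4).

If $A>0$ and $\mathbb E\log^2A\le C$, then splitting on $A<\sqrt\kappa$ gives $\mathbb E\log(1+\kappa/A)\le C/\log(1/\kappa)$ for $\kappa\le1/2$. We may therefore add $\kappa$ inside both logarithms in (A-4). Replacing the posterior average by the average over $q$ draws then costs at most $K/(\kappa\sqrt q)$. So the increment is within $C/\log(1/\kappa)+K/(\kappa\sqrt q)$ of $\mathbb EH(u_0,\dots,u_q)$, where
$$H(u)=\int W_e(y|u_0)\log\frac{W_e(y|u_0)+\kappa}{q^{-1}\sum_{j=1}^qW_e(y|u_j)+\kappa}\,\mathrm d\nu_e.$$
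By Assumption 1(c) and Pinsker's inequality, $H$ is Lipschitz with a constant depending only on $K$ and $\kappa$.

Given the $b^j$, the vector $u$ is Gaussian with their Gram matrix as covariance. The conditional mean of $H(u)$ is thus a $\frac12$-Hölder function of that matrix. The same approximation holds for $\Psi_e(m,\rho)$, with $u_j=\sqrt{\rho-m}\,G+\sqrt m\,G_j$. That covariance matrix has diagonal entries $\rho$ and off-diagonal entries $\rho-m$. Choosing $\kappa$, then $q$, then $\delta$ proves (b). It also proves the uniform continuity of $\Psi_e$.

For (A-2), write the channel input as a sum of $N$ i.i.d. Gaussian variables $\xi_j$. By the chain rule,
$$\Psi_e(j\rho/N,\rho)-\Psi_e((j-1)\rho/N,\rho)=I(\xi_j;Y,\xi_{j+1},\dots,\xi_N).$$
By symmetry, this nonnegative quantity is nonincreasing in $j$. So $\Psi_e(\cdot,\rho)$ is concave and nondecreasing, as also shown in [7]. The relative entropy bound gives $\Psi_e\le Km$. Hence there is a supergradient in $[0,K]$ at every $m$, and (A-2) is Legendre duality. ∎

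**Proof of Lemma A.3.** By Lemma A.1, the functions $f_P(\cdot,\cdot;\theta)/n$ are bounded by $C$ and are $C$-Lipschitz in $(\mathbf k/n,\gamma/n)$. Round their values on a finite net, and round each $\|\theta_e\|^2$. This partitions $\mathbb B$ into at most $M(\eta,K,E)$ Borel cells. Within a cell, the squared norms vary by at most $\eta$, and the functions $f_P$ differ by at most $\eta n/4$ everywhere.

Discard the cells of mass below $\eta/M$. On any other cell, put $\lambda=\log(M/\eta)$. Lemma A.1(c) gives $|F_{P_j}-f_P(\cdot;\theta)|\le\eta n/4+\lambda$ for all $\theta\in B_j$. Comparing $L_{P_j}$ in turn with $f_{P_j}$, $f_P$ and $F_{P_j}$, we get
$$\mathbb E_{P_j}|L_{P_j}-F_{P_j}|\le C\sqrt n+2\lambda+(\eta n/4+\lambda).$$
Both bounds are below $\eta n$ for large $n$. ∎

**Proof of Lemma A.4.** Write $\mathcal D'=\mathcal D(\mathbf k,\gamma)$ and $m=m_e(\mathbf k,\gamma)$. Add an observation $\sqrt u\,\theta_e+Z'$, and let $L^u$ and $\hat\theta^u$ be the resulting log-ratio and posterior mean of $\theta_e$. By (A-1),
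$$\mathbb E[L^{tn}-L^0\mid\theta,\mathcal D']=\frac12\int_0^{tn}\mathbb E\big[\|\theta_e-\hat\theta^u\|^2\mid\theta,\mathcal D'\big]\,\mathrm du.$$
By purity, the left side is within $2\delta_0tn$ of a constant in $L^1$. For $u\le tn$, orthogonality gives $\mathbb E\|\hat\theta^u-\hat\theta^0\|^2\le\Delta\le\delta_0$. So the right side is within $Ctn\sqrt{\delta_0}$ of $\frac{tn}2\|\theta_e-\hat\theta^0\|^2$ in $L^1$. Therefore
$$\mathbb E\big|\|\theta_e-\hat\theta^0\|^2-m\big|\le C\sqrt{\delta_0}.\tag{A-5}$$

Let $\Xi$ be the covariance of $\theta_e$ given $\mathcal D'$. From the extra observation at $u=tn$, the best linear estimator lowers the conditional mean squared error by at least $\|\Xi\|-1/(tn)$. Thus $\mathbb E\|\Xi\|\le\Delta+1/(tn)\le2\delta_0$. Since $\operatorname{tr}\Xi\le K$,
$$\mathbb E\big[\big((b^1-\hat\theta^0)^\top(b^2-\hat\theta^0)\big)^2\big]=\mathbb E\operatorname{tr}\Xi^2\le2K\delta_0.$$

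Finally, use the identity
$$2(b^1)^\top b^2=\sum_{j=1,2}\big(\|b^j\|^2-\|b^j-\hat\theta^0\|^2\big)+2(b^1-\hat\theta^0)^\top(b^2-\hat\theta^0).$$
Each pair $(b^j,\mathcal D')$ has the law of $(\theta_e,\mathcal D')$, and $m\le\rho_e$. Purity and (A-5) now verify the hypothesis of Lemma A.2(b) with $\delta=C\sqrt{\delta_0}$. ∎

**Proof of Lemma A.5.** Take $\delta_0$ from Lemma A.4. Put $t=c\epsilon^2\delta_0$ with $c$ small, and $\eta=\delta_0t$. We drop $P$ and $\rho_e$ from the notation.

List the samples as $1,\dots,n$. Let $e(i)$ be the environment of sample $i$, and let $\mathbf k^i$ count the first $i$ samples by environment. Given numbers $s^{(j)}$ in the interval of (A-2), put
$$\gamma^i=g+\sum_{j>i}s^{(j)}\mathbf 1_{e(j)}.$$

*Upper bound.* Fix $s$, take $s^{(j)}=s_{e(j)}$, and let $z$ be uniform on $[0,\epsilon n]^E$. For $e=e(i)$, let $m$ and $\Delta$ be evaluated at $(\mathbf k^{i-1},\gamma^i+z)$. Since $m_e$ is monotone with values in $[0,K]$, we have $\mathbb E_z\Delta\le Kt/\epsilon\le\epsilon\delta_0$.

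Lemma A.4, Lemma A.1(b) and (A-2) give
$$F(\mathbf k^i,\gamma^i+z)-F(\mathbf k^{i-1},\gamma^i+z)\le s_em/2+D_e(s_e)+\epsilon+C\,\mathbf 1\{\Delta>\delta_0\}.$$
For large $n$ we have $s_e\le tn$, so Lemma A.1(a) gives
$$F(\mathbf k^{i-1},\gamma^{i-1}+z)-F(\mathbf k^{i-1},\gamma^i+z)\ge s_e(m-\Delta)/2.$$
Subtract, average over $z$, and sum over $i$. Removing $z$ at the two ends costs at most $C\epsilon n$. Hence
$$F(\mathbf n,g)\le F(0,g+\mathbf ns)+\sum_en_eD_e(s_e)+C\epsilon n.$$

*Lower bound.* Define
$$U_i=\min\Big\{F(\mathbf k^i,\gamma^i+z)+\sum_{j>i}D_{e(j)}(s^{(j)})+\frac K{\epsilon n}\sum_e(z_e-\epsilon n)^2\Big\},$$
where the minimum is over $s^{(i+1)},\dots,s^{(n)}$ and $z\in[0,2\epsilon n]^E$. We claim that $U_i\ge U_{i-1}-\epsilon$.

Take a minimizer for $U_i$, and write $\gamma=\gamma^i+z$ and $e=e(i)$. Since $0\le\partial_{\gamma_e}F\le K/2$, the minimizer has $z_e\in[\frac34\epsilon n,\epsilon n]$. We may thus move $z_e$ by $\pm u$, where $u=2tn$. By minimality, the second difference of $F(\mathbf k^i,\cdot)$ at $\gamma$ with step $u\mathbf 1_e$ is at least $-2Ku^2/(\epsilon n)$. Removing sample $i$ changes it by at most $C$. Therefore
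$$-\frac{2Ku^2}{\epsilon n}-C\le\frac12\int_0^u\big[m_e(\mathbf k^{i-1},\gamma+v\mathbf 1_e)-m_e(\mathbf k^{i-1},\gamma-v\mathbf 1_e)\big]\mathrm dv\le-\frac{tn}2\Delta,$$
where $\Delta$ is evaluated at $(\mathbf k^{i-1},\gamma)$. The last step uses monotonicity of $m_e$ and keeps only $v\ge tn$. So $\Delta\le16Kt/\epsilon+C/(tn)\le\delta_0$, and Lemma A.4 applies.

Choose $s^{(i)}$ attaining the minimum in (A-2) at $m=m_e(\mathbf k^{i-1},\gamma)$. Lemma A.4 and concavity of $F$ in $\gamma_e$ give
$$F(\mathbf k^i,\gamma)\ge F(\mathbf k^{i-1},\gamma)+\frac{s^{(i)}m}2+D_e(s^{(i)})-\epsilon\ge F(\mathbf k^{i-1},\gamma+s^{(i)}\mathbf 1_e)+D_e(s^{(i)})-\epsilon.$$
This proves the claim.

Taking every $z_e=\epsilon n$ shows that $U_n\le F(\mathbf n,g)+C\epsilon n$. Since $F$ is nondecreasing in $z$ and $D_e$ is convex, $U_0$ is at least the minimum in the lemma. Summing the claim over $i$ completes the proof. ∎

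## Appendix B. Proof of Theorem 2

In this appendix all noise variances lie in $[1/(2K),2K]$, so minimizers of (1) lie in $\mathcal S$.

Call $s$ an *$\epsilon$-minimizer* if $\Phi_P(s;\theta)\le\min\Phi_P(\cdot;\theta)+\epsilon n$. Let $r^-_\epsilon(\theta)$ and $r^+_\epsilon(\theta)$ be the infimum and supremum of $1/s_1-\sigma_1^2$ over such $s$. We have $\iota_P\ge0$, $\min\Phi_P\le Cn$ and $n_1\ge n/K$. So for $\epsilon\le1$, every $\epsilon$-minimizer has $1/C\le s_1\le C$.

**Lemma B.1 (Samples replace side information).** For $1\le l<n_1$ and $w\ge0$,
$$m_1(\mathbf n,0)\le m_1(\mathbf n-l\mathbf 1_1,w\mathbf 1_1)+C\sqrt{w/l}.$$

*Proof.* Let $T=\sqrt w\,\theta_1+Z$. Let $\mathcal D_j$ be the regression data with $n_1-l+j$ target samples, and let $(x,y)$ be the next target sample. By the chain rule,
$$\sum_{j=0}^{l-1}I(T;y\mid\mathcal D_j,x)\le I(T;\theta)\le Kw/2.$$
Choose $j$ whose term is at most $Kw/(2l)$. Adding $T$ to $\mathcal D_j$ lowers the Bayes risk by
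$$\mathbb E\big(\mathbb E[y\mid\mathcal D_j,x,T]-\mathbb E[y\mid\mathcal D_j,x]\big)^2.$$
Truncate $y$ at level $A$ and apply Pinsker's inequality. This bounds the reduction by $CA^2w/l+2\mathbb Ey^4/A^2$, hence by $C\sqrt{w/l}$ for the best $A$. The Bayes risk is nonincreasing in $j$, with or without $T$, and the lemma follows. ∎

**Lemma B.2 (Near-minimizers determine the risk).** For fixed $\epsilon\in(0,1)$ and large $n$,
$$\mathbb E_Pr^-_\epsilon-\epsilon\le\mathrm{BR}_P(\sigma_1^2)\le\mathbb E_Pr_\epsilon^++\epsilon.$$

*Proof.* Fix a small $u>0$. Let $G(u)$ be the minimum in (A-3) with $g=un_1\mathbf 1_1$. After shifting $s_1$ by $u$,
$$G(u)=\min_{s:\,s_1>u}\big\{\Phi_P(s;\theta)+n_1\big[d((s_1-u)\sigma_1^2)-d(s_1\sigma_1^2)\big]\big\}.$$
At the minimizers of both $G(0)$ and $G(u)$, the square bracket equals $\frac u2(1/s_1-\sigma_1^2)+O(u^2)$. In particular, a minimizer of $G(u)$ is a $Cu$-minimizer of $\Phi_P$. Evaluating at the two minimizers gives
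$$r^-_{Cu}-Cu\le\frac{2(G(u)-G(0))}{un_1}\le r_P+Cu.$$

By Lemma A.1(a), the quotient $2[F_P(\mathbf n,g)-F_P(\mathbf n,0)]/(un_1)$ lies between $m_1(\mathbf n,g)$ and $m_1(\mathbf n,0)$. Together with (A-3), this yields
$$m_1(\mathbf n,0)\ge\mathbb E_Pr^-_{Cu}-Cu-o(1),\qquad m_1(\mathbf n,un_1\mathbf 1_1)\le\mathbb E_Pr_P+Cu+o(1).\tag{B-1}$$
The first inequality is the required lower bound.

Apply the second inequality after removing $l=\lceil\sqrt u\,n_1\rceil$ target samples. This changes the potential on $\mathcal S$ by at most $C\sqrt u\,n$. The new minimizers are therefore $C\sqrt u$-minimizers of the original potential. Lemma B.1 gives
$$m_1(\mathbf n,0)\le\mathbb E_Pr^+_{C\sqrt u}+Cu^{1/4}+o(1).$$
Take $u$ small. ∎

**Lemma B.3 (Shifting the noise).** Let $s(\theta)\in\mathcal S$ be measurable, and put $\zeta(\theta)=[\Phi_P(s(\theta);\theta)-\min\Phi_P(\cdot;\theta)]/n$. If $\mathbb E_P\zeta\le c\delta^2$, then for large $n$, Theorem 2(a) holds with $1/s_1(\theta)-\sigma_1^2$ in place of $r_P(\theta)$.

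*Proof.* Changing $\sigma_1^2$ to $\sigma_1^2\pm\delta$ adds $\pm n_1\delta s_1/2$ and a constant to the potential. Let $s^\pm$ be an $\epsilon$-minimizer of the changed potential, with $\epsilon=c\delta^2$. Comparing both potentials at $s^\pm$ and $s(\theta)$ gives
$$\pm\big(s_1^\pm-s_1(\theta)\big)\le\frac{2n(\zeta+\epsilon)}{n_1\delta}.$$
All these first coordinates are at least $1/C$, so $\pm(1/s_1(\theta)-1/s_1^\pm)\le C(\zeta+\epsilon)/\delta$. Apply Lemma B.2 at the noise variances $\sigma_1^2\pm\delta$. The total error is at most $\delta+C\epsilon/\delta+\epsilon$, which is below $2\delta$ for small $c$. ∎

**Proof of Theorem 2.** Part (a) is Lemma B.3 with $\zeta=0$.

For (b), we may restrict to estimators of $\theta_1$ with values in the ball of radius $\sqrt K$. They form a convex, weakly compact subset of $L^2$ of the data law at $\theta=0$. The risk at each $\theta$ is convex and lower semicontinuous on this set.

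The minimax theorem [24] allows infimum and supremum to be exchanged for a function that is convex and lower semicontinuous on a compact convex set and affine in its other argument. So for any bounded function $a$,
$$\inf_{\hat\theta}\sup_{\theta\in\Theta}\big\{\mathrm{Risk}(\hat\theta,\theta)-a(\theta)\big\}=\sup_P\big\{\mathrm{BR}_P-\mathbb E_Pa\big\},\tag{B-2}$$
with $P$ finitely supported on $\Theta$. Taking $a=0$ and the supremum of (a) over $P$ proves (b).

For (c), the minimax risk is nondecreasing in every noise variance. Multiply all the variances by $\lambda\ge1$. Rescaling the responses shows that the new minimax risk is $\lambda$ times the old one over $\lambda^{-1/2}\Theta\subset\Theta$. So it increases by a factor of at most $\lambda$. Hence $|\mathrm{MR}_\Theta(\sigma_1^2\pm\delta)-\mathrm{MR}_\Theta(\sigma_1^2)|\le C\delta$, and (b) gives (c). ∎

## Appendix C. Proof of Theorem 3

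Call a prior *exchangeable* if it is invariant under simultaneous permutations of the $p$ coordinates.

**Lemma C.1 (Exchangeable priors).** If $p\le n^K$, then uniformly over exchangeable priors,
$$\mathbb E_P\sup_{\gamma\in[0,2Kn]^E}\big|\iota_P(\gamma;\theta)-pI_{\pi_\theta}(\gamma)\big|=o(n).$$

*Proof.* Both functions are $C$-Lipschitz in $\gamma$. By a finite net, it suffices to treat one $\gamma$.

Fix $\epsilon\in(0,1)$. Round each entry of $\theta$ toward zero to the set $\{0\}\cup\{\pm(1+\epsilon)^j\epsilon/\sqrt p:j\ge0\}$. The result $\tilde\theta$ satisfies $\|\theta_e-\tilde\theta_e\|\le C\epsilon$. Each of its $p$ coordinate vectors takes one of at most $N=(C_\epsilon\log 2p)^E$ values. So $J=\pi_{\tilde\theta}$ has entropy at most $N\log(p+1)=o(n)$.

Let $P_J$ be the law of $\theta$ given $J$. By Lemma A.1(c), $\mathbb E|\iota_P-\iota_{P_J}|=o(n)$. Given $J$, the law $\tilde P_J$ of $\tilde\theta$ is uniform on a permutation orbit.

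Interpolate linearly between each parameter and its rounding, and apply (A-1). The uniform bounds on $\|\theta_e\|$ and $\|\theta_e-\tilde\theta_e\|$ give
$$|\iota_{P_J}(\gamma;\theta)-\iota_{\tilde P_J}(\gamma;\tilde\theta)|\le C\epsilon n.$$
For the $E$-dimensional channel, average (A-1) over the input and use Cauchy–Schwarz. This gives $p|I_{\pi_\theta}(\gamma)-I_J(\gamma)|\le C\epsilon n$.

By symmetry, $\iota_{\tilde P_J}(\gamma;\tilde\theta)$ is the mutual information under $\tilde P_J$. It equals $pI_J(\gamma)$ minus the relative entropy between the output laws of $\tilde P_J$ and $J^{\otimes p}$. Now $\tilde P_J$ is $J^{\otimes p}$ conditioned on having empirical distribution $J$. By the method of types, this event has probability at least $(p+1)^{-N}$. The relative entropy is therefore at most $N\log(p+1)=o(n)$. Let $\epsilon\to0$. ∎

**Proof of Theorem 3.** Minimizers of (2) lie in $\mathcal S$, because $0\le p\,\partial_{\gamma_e}I_{\pi_\theta}\le K/2$. By Lemmas C.1 and B.3, every exchangeable prior satisfies, at each noise variance $v$ that we need,
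$$\mathrm{BR}_P(v-\delta)-2\delta\le\mathbb E_P\,r(\theta;v)\le\mathrm{BR}_P(v+\delta)+2\delta.\tag{C-1}$$

For (a), an equivariant estimator has constant risk on each orbit. That risk is at least the Bayes risk of the uniform prior on the orbit. Apply (C-1) with $v=\sigma_1^2-\delta$.

For (b), use (B-2) with $\Theta=\mathbb B$ and $a(\theta)=r(\theta;\sigma_1^2+\delta)$. The infimum there is attained, by compactness. The Bayes risk is concave in the prior, so symmetrizing $P$ does not decrease it, while $\mathbb E_Pa$ is unchanged. Apply (C-1) with $v=\sigma_1^2+\delta$.

For (c), the same symmetrization shows that $\mathrm{MR}_\Theta$ is the supremum of $\mathrm{BR}_P$ over exchangeable priors on $\Theta$. The supremum of $\mathbb E_Pr$ over these priors is $\sup_\Theta r$. Conclude from (C-1) and the scaling argument used for Theorem 2(c). ∎

**Remark C.2.** By Lemma B.3, part (c) remains true if $r$ is computed from any permutation-invariant choice $s(\theta)\in\mathcal S$ that minimizes (2) up to $o(n)$, uniformly on $\Theta$.

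## Appendix D. Proof of Theorem 4

By scaling, take $\sigma=1$. Put $\ell=\log(p/k)$ and
$$x^*=\ell\Big(\frac{k-h}{n}+\frac h{n_1}\Big).$$
Since $\ell\to\infty$ and $k\ell\le Kn$, we have $k=o(n)$. We first treat $\Theta_0\cap\mathbb B$, where the radius of $\mathbb B$ is any sufficiently large constant. This set is star-shaped and permutation-invariant.

### D.1 The Potential for Sparse Parameters

Let $a_j=(\sqrt{\gamma_e}\theta_{ej})_e$. At most $Ek$ of these vectors are nonzero, and $\sum_j\|a_j\|^2\le Cn$. Hence $\sum_j\|a_j\|\le C\sqrt{kn}$. We claim that, uniformly on the class,
$$pI_{\pi_\theta}(\gamma)=\sum_j\min\{\|a_j\|^2/2,\ \ell\}+o(n).\tag{D-1}$$

Let $\varphi_a$ be the $\mathcal N(a,I_E)$ density and $Q=p^{-1}\sum_j\varphi_{a_j}$. The left side of (D-1) is $\sum_j\mathrm{KL}(\varphi_{a_j}\|Q)$.

For the upper bound, replacing $Q$ by another density can only increase this sum. Use $(1-k/p)\varphi_0+(k/p)q$, with $q(y)\propto(1+\|y\|)^{-E-1}$. Each term is then at most
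$$\min\big\{\|a_j\|^2/2-\log(1-k/p),\ \ \ell+C(1+\|a_j\|)\big\}.$$

For the lower bound, use $Q\le\varphi_0+(Ek/p)(2\pi)^{-E/2}$. It gives
$$\log\frac{\varphi_a(a+Z)}{Q(a+Z)}\ge\min\{\|a\|^2/2,\ \ell\}-|a^\top Z|-\|Z\|^2/2-\log(2E).$$
Apply this to the nonzero $a_j$. The remaining terms are nonnegative. Both errors are $O(k+\sqrt{kn})=o(n)$, which proves (D-1).

Write the sum in (D-1) as a minimum over the set $S$ of coordinates that contribute $\ell$, and minimize over $s$ first. The approximate potential then reduces to
$$G(S)=|S|\ell+\sum_en_ex_e(S),\qquad x_e(S)=\tfrac12\log\big(1+\|\beta_{e,S^c}\|^2\big),$$
with $1/s_e-1=\|\beta_{e,S^c}\|^2$. By Remark C.2, the minimax risk is
$$\sup_\beta\|\beta_{1,S^c}\|^2+o(1),$$
where $S$ minimizes $G$. Ties may be broken in any way on each orbit.

### D.2 Solving the Minimax Problem

*Upper bound.* Let $S$ minimize $G$, and let $T=\operatorname{supp}\beta_1$. For $e\ge2$, put $A_e=\operatorname{supp}(\beta_e-\beta_1)$ and $h_e=|A_e\cap T|\le h$.

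Compare $S$ with $S_e=S\cup(A_e\cap T)$. Every $x_{e'}$ is nonincreasing in the set, so $n_1(x_1(S)-x_1(S_e))\le h_e\ell$. Since $\beta_e=\beta_1$ on $T\setminus A_e$, we also have $x_e(S)\ge x_1(S_e)$. Thus
$$x_e(S)\ge x_1(S)-h_e\ell/n_1.$$

Next compare $S$ with $T\cup\bigcup_eA_e$, where every $x_e$ vanishes. This gives
$$\sum_en_ex_e(S)\le\Big(k+\sum_{e\ge2}(h-h_e)\Big)\ell.$$
Combining the two inequalities and using $n_e\ge n_1$,
$$n\,x_1(S)\le\Big(k+\sum_{e\ge2}\Big(h-h_e+\frac{n_e}{n_1}h_e\Big)\Big)\ell\le\Big(k+\frac{n-n_1}{n_1}h\Big)\ell=nx^*.$$

*Lower bound.* Let $\beta_1$ have $k-h$ equal entries of total squared norm $a$, and $h$ further equal entries of total squared norm $b$. Let every source agree with $\beta_1$ on the first group and vanish elsewhere. Choose $a$ and $b$ so that
$$\tfrac12\log(1+a)=\frac{(k-h)\ell}n,\qquad\tfrac12\log\frac{1+a+b}{1+a}=\frac{h\ell}{n_1}.$$
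Then $a+b=e^{2x^*}-1$, which is bounded.

The function $G$ is concave in the numbers of coordinates that $S$ takes from the two groups. Its minimum is therefore attained by a union of groups. The empty set, the second group, and both groups together all give $G=k\ell$. The first group gives $(k-h)\ell+\frac{n_1}2\log(1+b)\ge k\ell$. So $S=\emptyset$ is a minimizer, and it has $\|\beta_{1,S^c}\|^2=e^{2x^*}-1$.

This proves the formula on $\Theta_0\cap\mathbb B$, and hence the lower bound on $\Theta_0$.

### D.3 Removing the Norm Bound

Fix a small $\delta>0$, put $\nu=\lfloor\delta n_1\rfloor$, and reserve $\nu+2k$ samples from each environment. On the reserved samples of environment $e$, choose a set $\hat S_e$ of $2k$ features with the smallest residual sum of squares.

For a fixed set $S$ of that size, the residual sum of squares has the law of $(1+\|\beta_{e,S^c}\|^2)\chi^2_\nu$. One such set contains the support of $\beta_e$. Suppose $1+\|\beta_{e,\hat S_e^c}\|^2>t$. Then either that set has its $\chi^2_\nu$ variable above $\nu\sqrt t$, or some set has its variable below $\nu/\sqrt t$.

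By Chernoff's bound, each of these events has probability at most $(C/\sqrt t)^{\nu/2}$. There are $\binom p{2k}\le e^{C_\delta\nu}$ sets. Hence
$$\mathbb P\big(1+\|\beta_{e,\hat S_e^c}\|^2>t\big)\le t^{-\nu/8}\qquad\text{for }t\ge t_0(\delta).\tag{D-2}$$

Let $\hat S\supset\bigcup_e\hat S_e$ have exactly $2Ek$ elements, and work on the unreserved samples. Estimate $\beta_{1,\hat S}$ by least squares on the target features in $\hat S$. Given $\hat S$, the mean squared error is
$$\big(1+\|\beta_{1,\hat S^c}\|^2\big)\frac{|\hat S|}{n_1-\nu-2k-|\hat S|-1}.$$
By (D-2) and $k=o(n)$, its expectation is $o(1)$.

To estimate $\beta_{1,\hat S^c}$, project the data of each environment onto the orthogonal complement of its columns in $\hat S$. This leaves a standard Gaussian regression for $(\beta_{e,\hat S^c})_e$. Its dimension is $p-2Ek$ and its sample sizes are $n_e-\nu-2(E+1)k$. The parameter obeys the same sparsity constraints.

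Apply the bounded minimax estimator for the class with $\max_e\|\beta_{e,\hat S^c}\|^2\le K'$, where $K'\ge t_0(\delta)$ is a large constant. By (D-2) and Cauchy–Schwarz, the event that this norm bound fails contributes $o(1)$ to the risk. By Section D.2, the total risk is at most $e^{2x^*}-1+C\delta+o(1)$, uniformly on $\Theta_0$. Letting $\delta\to0$ completes the proof. ∎
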